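\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\Large Non-Randers metrics of weakly isotropic flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of B.~Li states that, in dimension $n\geq3$, a Finsler metric of weakly isotropic flag curvature is a Randers metric or has constant flag curvature. We set out to simplify its proof, but the statement is false. We give explicit real analytic counterexamples on the sphere $S^n$ for every $n\geq3$. For $n=2$ the same construction solves the open problem posed in Li's paper. We also locate the error in the original argument. The conclusion does hold for projectively flat metrics, wherever the flag curvature is not isotropic, and we give a short proof of this which avoids the faulty step.
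\end{abstract}

\vskip 5mm
\textbf{MR Subject Classification (2020)} 53B40, 53C60.

\section{Introduction}

In Finsler geometry the role of sectional curvature is taken by the flag curvature ${\bf K}(\Pi,y)$, which depends on a tangent plane $\Pi$ and a nonzero vector $y\in\Pi$. One would like to know how far the form of ${\bf K}$ determines the metric. A Finsler metric $F$ is of {\it weakly isotropic flag curvature} if
\be\label{Kiso}
{\bf K}=\frac{3\theta}{F}+\sigma
\ee
for a 1-form $\theta=\theta_i(x)y^i$ and a function $\sigma=\sigma(x)$.

X.~Chen, X.~Mo and Z.~Shen \cite{CMS} showed that (\ref{Kiso}) holds, with $\theta=dc$, for metrics of scalar flag curvature with isotropic S-curvature ${\bf S}=(n+1)c(x)F$. The Randers metrics of this kind were classified for $n\geq3$ by X.~Cheng and Z.~Shen \cite{ChSh}. The main theorem of B.~Li \cite[Theorem 1.1]{Li} asserts that for $n\geq3$ every metric satisfying (\ref{Kiso}) is one of these Randers metrics or has constant flag curvature. It continues to be quoted, for instance in \cite{GuiLi}.

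We cannot give a simpler proof of this assertion, because it is false. To describe the counterexample, let $S^n\subset\R^{n+1}$ be the unit sphere, let $|\cdot|$ be the Euclidean norm, and put
\[ z(x)=x^{n+1},\qquad V(x)=(-x^2,x^1,0,\dots,0). \]

\begin{thm}\label{thm1}
Let $n\geq2$, $0<\eps<\frac12$ and $0<\delta<1$. The hypersurfaces
\be\label{Sigma}
\Sigma_x=\Big\{y\in T_xS^n:\ \big|\,y-\eps\big(dz(y)^2-z(x)^2\big)V(x)\big|=1\Big\}
\ee
are the indicatrices of a Finsler metric $\bar F$ on $S^n$, and
\be\label{F}
F=\bar F-\frac{\delta\,dz(y)}{\sqrt{1-\delta^2z^2}}
\ee
is a real analytic Finsler metric on $S^n$ with
\be\label{KS}
{\bf K}=\frac{3\,dc(y)}{F}+1+3c^2,\qquad {\bf S}=(n+1)cF,\qquad
c=\frac{\delta z}{2\sqrt{1-\delta^2z^2}}.
\ee
At each point $x$ with $V(x)\neq0$, we have $dc\neq0$ and $F(x,\cdot)$ is not a Randers norm.
\end{thm}

The set $\{V\neq0\}$ is dense, and ${\bf K}$ depends on $y$ wherever $dc\neq0$. This gives the following.

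\begin{cor}\label{cor1}
For every $n\geq2$, the sphere $S^n$ carries a Finsler metric of weakly isotropic flag curvature and isotropic S-curvature whose restriction to any nonempty open set is neither a Randers metric nor of constant flag curvature.
\end{cor}

Thus Theorem 1.1 and Corollary 1.2 of \cite{Li} fail, both locally and on compact manifolds. The case $n=2$ gives a positive answer to the Open Problem of \cite{Li}, which asks for a non-Randers surface satisfying (\ref{Kiso}) with $\theta\neq0$. The error in \cite{Li} is one omitted term, which we identify at the end of Section \ref{sec4}.

The construction builds on earlier work. For $\eps=0$, (\ref{F}) is the projectively flat Randers metric on $S^n$ found in \cite[Theorem 1.4]{CMS}. If the coefficient of $V$ in (\ref{Sigma}) is replaced by a constant, one obtains Zermelo navigation by a Killing field, as in A.~Katok \cite{Katok} and D.~Bao, C.~Robles and Z.~Shen \cite{BRS}. P.~Foulon and V.~S.~Matveev \cite{FM} studied that deformation by transporting geodesics and Jacobi fields, and Section \ref{sec3} adapts their method. What we add is that the strength of the wind may depend on the velocity. This works because $\dot z^2-z^2$ is a Lagrangian for the equation $\ddot z=-z$, which holds along great circles. The idea was suggested by twistor deformations such as those of \cite{LM}, but no twistor theory is used. For $n=2$, the auxiliary metric $\bar F$ belongs to the class studied in \cite{BHM}.

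Li's second theorem \cite[Theorem 1.3]{Li} concerns projectively flat metrics, and its proof there depends on the same faulty step. That theorem, with the hypothesis $\theta\neq0$ read pointwise, is nevertheless true.

\begin{thm}\label{thm2}
Let $F$ be a locally projectively flat Finsler metric in dimension $n\geq2$ which satisfies (\ref{Kiso}). Then $F(x,\cdot)$ is a Randers norm at every point $x$ where $\theta\neq0$.
\end{thm}

The proof needs no Bianchi or Ricci identity. We find a quartic equation for $F$ and lower its degree by looking at one vector in the kernel of $\theta$. None of our proofs relies on a result of \cite{Li}.

\section{Preliminaries}

Finsler metrics are smooth on $TM\setminus\{0\}$ and strongly convex, and need not be reversible. We write $g_y$ for the fundamental tensor, $G^i$ for the geodesic coefficients, ${\bf R}_y$ for the Riemann curvature and $dV_F=\sigma_F\,dx^1\cdots dx^n$ for the Busemann--Hausdorff volume form. The following three groups of facts are standard; see \cite{ShenSpray, ShenLect}.

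{\it Jacobi fields.} The tangent space at $y$ of the indicatrix $\{F(x,\cdot)=1\}$ is the $g_y$-orthogonal complement of $y$. For $u\neq0$ orthogonal to $y$,
\[ {\bf K}({\rm span}\{y,u\},y)=\frac{g_y({\bf R}_yu,u)}{F^2\,g_y(u,u)}. \]
Let $\nabla$ be the covariant derivative along a geodesic $\gamma$. The variation field $J$ of a family of geodesics containing $\gamma$ satisfies
\be\label{Jacobi}
\nabla\nabla J+{\bf R}_{\dot\gamma}J=0.
\ee

{\it S-curvature.} The quantity ${\bf S}=\partial G^m/\partial y^m-d(\ln\sigma_F)(y)$ is the derivative of $\ln(\sqrt{\det g_{ij}}/\sigma_F)$ along geodesics. Since $g_{\dot\gamma}$ is parallel, for any parallel frame $E_1,\dots,E_n$ along $\gamma$ we have
\be\label{Sframe}
{\bf S}(\dot\gamma)=-\frac{d}{dt}\ln\big|dV_F(E_1,\dots,E_n)\big|.
\ee

{\it Projective changes.} Suppose that $\bar F$ and $F=\bar F-d\phi$ are Finsler metrics, where $\phi=\phi(x)$. They have the same geodesics up to parametrization. If a prime denotes differentiation along the geodesic flow of $\bar F$, then
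\be\label{proj}
G^i=\bar G^i+Py^i,\qquad P=\frac{F'}{2F},\qquad
{\bf R}_yu\equiv\bar{\bf R}_yu+(P^2-P')u\pmod y.
\ee

A {\it Randers metric} is a sum $\alpha+\beta$ of a Riemannian metric and a 1-form with $\|\beta\|_\alpha<1$. Its indicatrices are ellipsoids, and
\be\label{Rvol}
dV_{\alpha+\beta}=(1-\|\beta\|_\alpha^2)^{\frac{n+1}{2}}dV_\alpha.
\ee
As in \cite{Li}, we recognize Randers norms by a quadratic equation.

\begin{lem}\label{lemquad}
Suppose that $aF^2+\eta F+\chi=0$ on $T_xM$, where the number $a$, the linear form $\eta$ and the quadratic form $\chi$ are not all zero. Then $F(x,\cdot)$ is a Randers norm.
\end{lem}
{\it Proof}: For $y\neq0$, the polynomial $aT^2+\eta(y)T+\chi(y)$ has the two distinct roots $F(y)$ and $-F(-y)$. If $a=0$, this forces $\eta=\chi=0$. So we may take $a=1$. Then $-\chi(y)=F(y)F(-y)$ is positive definite and $F=\sqrt{\eta^2/4-\chi}-\eta/2$.
\qed

\medskip
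In particular, $F(x,\cdot)$ is a Randers norm exactly when $F(y)-F(-y)$ is linear and $F(y)F(-y)$ is quadratic. The set of such points $x$ is therefore closed.

For Theorem \ref{thm2} we also need Berwald's equations. A subscript $\cdot k$ denotes $\partial/\partial y^k$.

\begin{lem}[\cite{Be}]\label{lemBerwald}
Let $F$ be projectively flat on an open subset of $\R^n$, so that $G^i=Py^i$. Then $F$ is of scalar flag curvature and
\[ F_{x^k}=(PF)_{\cdot k},\qquad P_{x^k}=PP_{\cdot k}-\frac{1}{3F}({\bf K}F^3)_{\cdot k}. \]
\end{lem}

\section{Velocity-Dependent Navigation and Main Lemmas}\label{sec3}

In this section we show that $\bar F$ is a Finsler metric with $\bar{\bf K}=1$ and $\bar{\bf S}=0$. For $y\in T_xS^n$ put
\[ w(x,y)=\eps\big(dz(y)^2-z(x)^2\big),\qquad \Psi_x(y)=y+wV,\qquad L(x,y)=\tfrac12|y-wV|^2. \]
Since $n\geq2$, we have $dz(V)=0$. Hence $\Psi_x$ acts on each hyperplane $dz={\rm const}$ by a translation. It is a volume-preserving diffeomorphism of $T_xS^n$ with inverse $y\mapsto y-wV$, and it maps the unit sphere onto $\Sigma_x=\{L=\frac12\}$. The flow $\rho_s$ of $V$ consists of rotations of $\R^{n+1}$. They preserve $z$ and $V$, and hence $w$ and $L$.

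\begin{lem}\label{lemconvex}
The $\Sigma_x$ are the indicatrices of a real analytic Finsler metric $\bar F$. If $V(x)\neq0$, then $\bar F(x,\cdot)$ is not a Randers norm.
\end{lem}
{\it Proof}: Let $y\in\Sigma_x$ and $0\neq X\in T_xS^n$. The vector $\hat X=X-2\eps\,dz(y)\,dz(X)V$ is nonzero and has $dz(\hat X)=dz(X)$. As $|dz|\leq1$ and $|V|\leq1$,
\[ L_{\cdot i\cdot j}X^iX^j=|\hat X|^2-2\eps\,dz(\hat X)^2\langle y-wV,V\rangle\geq(1-2\eps)|\hat X|^2>0. \]
So the embedded sphere $\Sigma_x$ has definite second fundamental form, and it bounds the strongly convex body $\{L\leq\frac12\}$. The origin is an interior point because $|\eps z^2V|<1$. This defines $\bar F$, which is analytic off the zero section by the implicit function theorem.

If $V(x)\neq0$, then $|z|<1$, so ${\rm grad}\,z$ is nonzero and orthogonal to $V$. Cut $\Sigma_x$ by the plane spanned by these two vectors. The chords parallel to $V$ have midpoints $\Psi_x(r\,{\rm grad}\,z)$, which trace an arc of a parabola as $r$ varies. The midpoints of parallel chords of an ellipse are collinear. Hence $\Sigma_x$ is not an ellipsoid.
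\qed

\medskip
The next two lemmas rest on one identity. Let $\gamma_r(t)$ be a family of curves such that $z(t)=z(\gamma_0(t))$ satisfies $\ddot z=-z$. Put $\zeta=\partial_r|_{r=0}\,z(\gamma_r)$. Then
\be\label{key}
\partial_r\big|_{r=0}\,w(\gamma_r,\dot\gamma_r)=2\eps(\dot z\dot\zeta-z\zeta)=\frac{d}{dt}(2\eps\dot z\zeta).
\ee

\begin{lem}\label{lemgeod}
The unit speed geodesics of $\bar F$ are the curves
\be\label{geod}
\bar\gamma(t)=\rho_{s(t)}\gamma(t),\qquad \dot s=w(\gamma,\dot\gamma),
\ee
where $\gamma$ is a unit speed great circle and $s(0)$ is arbitrary. Along each of them, $\ddot z=-z$.
\end{lem}
{\it Proof}: For any curves $\gamma$ and $\bar\gamma$ related by (\ref{geod}),
\be\label{vel}
z(\bar\gamma)=z(\gamma),\qquad \dot{\bar\gamma}=\rho_s\Psi_\gamma(\dot\gamma),\qquad
L(\bar\gamma,\dot{\bar\gamma})=\tfrac12|\dot\gamma|^2.
\ee
In particular $w(\bar\gamma,\dot{\bar\gamma})=w(\gamma,\dot\gamma)$. So, for fixed $s(0)$, the correspondence $\gamma\mapsto\bar\gamma$ is a bijection on curves.

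Let $\gamma$ be a unit speed great circle. Then $\ddot z=-z$, and $\bar\gamma$ has unit $\bar F$-speed. Take a variation $\bar\gamma_r$ of $\bar\gamma$ on $[0,b]$ with fixed endpoints, and write $\bar\gamma_r=\rho_{s_r}\gamma_r$ as in (\ref{geod}), with $s_r(0)=s(0)$. Since $\zeta(0)=\zeta(b)=0$, (\ref{key}) gives $\partial_r|_{r=0}\,s_r(b)=0$. Thus the variation field of $\gamma_r$ vanishes at both ends, and
\[ \partial_r\big|_{r=0}\int_0^bL(\bar\gamma_r,\dot{\bar\gamma}_r)\,dt
=\partial_r\big|_{r=0}\int_0^b\tfrac12|\dot\gamma_r|^2\,dt=0. \]
The same holds on any other interval, so $\bar\gamma$ solves the Euler--Lagrange equations of $L$.

The equations $L=\frac12$ and $\bar F=1$ define the same regular hypersurface of $TS^n$. At its points $dL=\kappa\,d\bar F$ with $\kappa\neq0$, and $\kappa=y^iL_{\cdot i}$ by the homogeneity of $\bar F$. The energy $\kappa-L$ is conserved along $\bar\gamma$, so $\kappa$ is constant there. Hence $\bar\gamma$ also solves the Euler--Lagrange equations of $\bar F$, and is a geodesic. Taking $s(0)=0$, we obtain every initial velocity in $\Sigma_{\gamma(0)}$, so there are no other unit speed geodesics.
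\qed

\begin{lem}\label{lemK}
The metric $\bar F$ has constant flag curvature $1$ and vanishing S-curvature.
\end{lem}
{\it Proof}: Let $\gamma_r$ be a family of unit speed great circles with $\gamma_0=\gamma$ and variation field $Y$, so that $\zeta=dz(Y)$. Form the geodesics $\bar\gamma_r$ of (\ref{geod}) with $s_r(0)=2\eps r\dot z(0)\zeta(0)$. By (\ref{key}), $\partial_r|_{r=0}\,s_r=2\eps\dot z\zeta$ for all $t$. Therefore the variation field of $\bar\gamma_r$ is $B(t)Y(t)$, where
\[ B(t)X=\rho_{s(t)}\big(X+2\eps\dot z\,dz(X)V\big),\qquad X\in T_{\gamma(t)}S^n. \]
The linear map $B(t)$ depends only on $\gamma$. It is the differential of $\rho_s\circ\Psi_\gamma$ at $\dot\gamma$. So it preserves the round volume, and it maps $\dot\gamma^\perp$ onto the tangent space of $\Sigma_{\bar\gamma}$ at $\dot{\bar\gamma}$.

Let $e\in\R^{n+1}$ be a constant vector orthogonal to the plane of $\gamma$, and put $E(t)=B(t)e$. Tilting $\gamma$ towards $e$, we may take $Y=\cos t\;e$ or $Y=\sin t\;e$. Hence both $\cos t\;E$ and $\sin t\;E$ satisfy (\ref{Jacobi}) for $\bar F$. With $Z=\nabla\nabla E-E+\bar{\bf R}_{\dot{\bar\gamma}}E$, these two equations are
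\[ \cos t\;Z-2\sin t\;\nabla E=0,\qquad \sin t\;Z+2\cos t\;\nabla E=0. \]
Thus $\nabla E=0$ and $Z=0$, that is, $\bar{\bf R}_{\dot{\bar\gamma}}E=E$. As $e$ varies, $E(t)$ fills the tangent space of the indicatrix. So $\bar{\bf K}=1$.

Since $\Psi_x$ preserves volume, $dV_{\bar F}$ is the round volume form. Choose orthonormal vectors $e_1,\dots,e_{n-1}$ as above. The frame $\dot{\bar\gamma},Be_1,\dots,Be_{n-1}$ is parallel, and by (\ref{vel})
\[ \dot{\bar\gamma}=B\big(\dot\gamma-\eps(\dot z^2+z^2)V\big). \]
Up to sign, the volume of this frame is therefore $1-\eps(\dot z^2+z^2)\langle V,\dot\gamma\rangle$. Both $\dot z^2+z^2$ and $\langle V,\dot\gamma\rangle$ are constant along a great circle. Now (\ref{Sframe}) gives $\bar{\bf S}=0$.
\qed

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Put $\phi=\arcsin(\delta z)$. Then $F=\bar F-d\phi$, $c=\frac12\tan\phi$, and
\be\label{dphi}
1-|d\phi|^2=1-\frac{\delta^2(1-z^2)}{1-\delta^2z^2}=\frac{1-\delta^2}{\cos^2\phi}>0.
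\ee
Since $d\phi\circ\Psi_x=d\phi$, we have $d\phi<1$ on $\Sigma_x$. So $F$ is positive off the zero section. It has the same Hessian in $y$ as $\bar F$, so it is a Finsler metric. If $V(x)\neq0$, then $dz\neq0$ at $x$, so $dc\neq0$. At such a point $F$ is not a Randers norm, since otherwise $\bar F=F+d\phi$ would be one, contrary to Lemma \ref{lemconvex}.

We compute the flag curvature from (\ref{proj}), noting that $\phi'=d\phi(y)$ and $\bar F'=0$. By Lemma \ref{lemgeod}, $(\sin\phi)''=-\bar F^2\sin\phi$. Equivalently,
\[ \phi''=\tan\phi\,(\phi'^2-\bar F^2)=-2cF(F+2\phi'). \]
From $F'=-\phi''$ and $c'=\frac12(1+4c^2)\phi'$ we obtain
\[ P=c(F+2\phi'),\qquad P'=(F+2\phi')(c'-2c^2F), \]
\[ P^2-P'=(F+2\phi')\big(3c^2F-\tfrac12\phi'\big). \]
By Lemma \ref{lemK}, $\bar{\bf R}_yu\equiv\bar F^2u\pmod y$. So for every flag with pole $y$,
\[
\begin{split}
{\bf K}F^2&=(F+\phi')^2+(F+2\phi')\big(3c^2F-\tfrac12\phi'\big)\\
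&=(1+3c^2)F^2+\tfrac32(1+4c^2)\phi'F=(1+3c^2)F^2+3c'F.
\end{split}
\]
This is the first formula in (\ref{KS}).

The unit ball of $F$ is $\{y:\bar F(y)<1+d\phi(y)\}$. On each hyperplane $dz={\rm const}$ the number $1+d\phi(y)$ is constant. So the slice of this ball by the hyperplane is a translate of the corresponding slice for $\eps=0$. Hence $dV_F$ equals the volume form of the Randers metric $|y|-d\phi$. By (\ref{Rvol}) and (\ref{dphi}),
\[ d\ln(\sigma_F/\sigma_{\bar F})=(n+1)\tan\phi\,d\phi=2(n+1)c\,d\phi. \]
Together with (\ref{proj}) and Lemma \ref{lemK}, this gives
\[ {\bf S}=\bar{\bf S}+(n+1)P-2(n+1)c\,\phi'=(n+1)cF. \]
\qed

\medskip
\noindent{\bf Remark} (the error in \cite{Li}). Here we use the notation and numbering of \cite{Li}. Let $\eta=f_{|0}+\sigma\theta$. The last equality in equation (4.8) of that paper treats $\eta$ as a closed 1-form, whereas $d\eta=d\sigma\wedge\theta$. The correct identity is
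\[ 2\eta_{|0}F_{\cdot i}-2\eta_{|i}F
=-F^3\Big[\frac{\eta_{|0}}{F^2}\Big]_{\cdot i}+F(\sigma_{|0}\theta_i-\sigma_{|i}\theta), \]
and the last term is omitted there. When it is restored, the right side of \cite[(4.12)]{Li} becomes $[2f\theta/F-\sigma_{|0}\theta/F^2]_{\cdot i}$. The integrability condition drawn from that equation is then empty, and $\theta=\lambda\sigma_{|0}$ in \cite[Proposition 4.1]{Li} does not follow. Indeed, the Randers metrics listed in \cite[(1.2)]{Li} include, for $\mu=\delta=0$, $Q=0$ and $b=0$, one with
\[ \theta=\langle a,y\rangle,\qquad \sigma=3\langle a,x\rangle^2-2|a|^2|x|^2, \]
for which $\theta\wedge d\sigma\not\equiv0$ when $a\neq0$. Equation (4.12) is used again in \cite[Lemma 4.2]{Li}, on which the proofs of both theorems of that paper depend.

\section{Projectively flat Finsler metrics}

Let $F$ be projectively flat on an open subset of $\R^n$, $n\geq2$, and assume (\ref{Kiso}). Put $D=y^k\partial/\partial x^k$ and $R={\bf K}F^2=3\theta F+\sigma F^2$. Contracting the equations of Lemma \ref{lemBerwald} with $y^k$ gives
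\be\label{DFDP}
DF=2PF,\qquad DP=P^2-R.
\ee
The following identity is contained in \cite[Lemma 5.2]{Li}. We include a proof.

\begin{lem}\label{lemN}
There is a smooth function $f=f(x)$ such that
\be\label{N}
2\theta P=N(F),\qquad\mbox{where}\quad N(T)=D\theta+(D\sigma)T-fT^2.
\ee
\end{lem}
{\it Proof}: By Lemma \ref{lemBerwald}, $P_{x^k}=PP_{\cdot k}-\xi_k$ with $\xi_k=F\theta_k+(2\theta+\sigma F)F_{\cdot k}$. The rule $D(H_{\cdot k})=(DH)_{\cdot k}-H_{x^k}$ gives
\[ D(F_{\cdot k})=F_{x^k}=(PF)_{\cdot k},\qquad D(P_{\cdot k})=PP_{\cdot k}-R_{\cdot k}+\xi_k. \]
Differentiating $R=P^2-DP$ in $x^k$, we therefore get
\[ R_{x^k}=(RP)_{\cdot k}-3P\xi_k+D\xi_k. \]
After substitution of $R$ and $\xi_k$, the terms containing undifferentiated $\sigma$ cancel, leaving
\[ 2F(\theta P)_{\cdot k}+\big(2D\theta-4\theta P+FD\sigma\big)F_{\cdot k}
+F(D\theta_k-3\theta_{x^k})-\sigma_{x^k}F^2=0. \]
In terms of $f=(D\theta+FD\sigma-2\theta P)/F^2$, this reads
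\[ F^2f_{\cdot k}=2\Omega_{kl}y^l,\qquad
\Omega_{kl}=\frac{\partial\theta_k}{\partial x^l}-\frac{\partial\theta_l}{\partial x^k}. \]
For $k\neq l$, along the circle $y=\cos t\,\partial_l+\sin t\,\partial_k$ we have $df/dt=2\Omega_{kl}/F^2$. Since $f$ is periodic in $t$, $\Omega_{kl}=0$. Hence $f$ does not depend on $y$.
\qed

\medskip
Suppose that $y\neq0$ and $\theta(y)=0$, and put $p=F(x,y)$ and $q=F(x,-y)$. Applying (\ref{N}) to $y$ and to $-y$ shows that $p$ and $-q$ are roots of $N$. So at such a vector, also when $f=0$,
\be\label{roots}
N(T)=-f\,(T-p)(T+q),\qquad p,q>0.
\ee

\noindent{\bf Proof of Theorem \ref{thm2}}:
Let $\mathcal V$ be the open set of points where $\theta\neq0$ and $F$ is not a Randers norm. We must show that it is empty.

\medskip
{\bf Step 1: $f=0$ on $\mathcal V$.} Consider polynomials $H$ in $(y,T)$ whose coefficients are smooth functions of $x$. Call $H$ a {\it relation} if $H(x,y,F(x,y))\equiv0$. By (\ref{DFDP}) and (\ref{N}), $\theta\,DF=FN(F)$. Hence the operator
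\[ \Delta=\theta D+TN\frac{\partial}{\partial T} \]
takes relations to relations. Applying $\theta D$ to (\ref{N}) and using $DP=P^2-R$, we find the relation
\[ \Phi=\Delta N-N\,D\theta-\tfrac12N^2+2\theta^2(3\theta T+\sigma T^2). \]
It is homogeneous of degree four in $(y,T)$, and its coefficient of $T^4$ is $\frac32f^2$.

Suppose that $x_o\in\mathcal V$ and $f(x_o)\neq0$. Evaluate the relations $\Delta^j\Phi$, $j\geq0$, at $x_o$, and let $m$ be their monic greatest common divisor in $\R(y)[T]$. It divides $\Phi$, whose leading coefficient is a nonzero constant. By Gauss's lemma, $m\in\R[y][T]$. Being monic, $m$ divides every $\Delta^j\Phi$ in $\R[y][T]$, and as a factor of $\Phi$ it is homogeneous. By B\'ezout's identity, $m(y,F(x_o,y))=0$ for a dense set of $y$, and so for all $y$.

To bound the degree of $m$, choose $y_o\neq0$ in the kernel of $\theta$ at $x_o$, and evaluate all polynomials at $(x_o,y_o)$. Then $\Delta$ becomes $TN\,d/dT$. By (\ref{roots}) and $D\theta=N(0)$, the polynomial $\Phi$ becomes
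\[ N\cdot\Big(T\frac{dN}{dT}-N(0)-\frac N2\Big)=-\frac f2\,NQ,\qquad Q=3T^2-(p-q)T+3pq. \]
Thus $m_o=m(y_o,\cdot)$ divides $(TN\,d/dT)^j(NQ)$ for every $j\geq0$.

At the roots $0$, $p$, $-q$ of $TN$, the polynomial $Q$ takes the positive values $3pq$, $2p^2+4pq$, $2q^2+4pq$. So $TN$ does not vanish at any complex root of $Q$. At such a root, each application of $TN\,d/dT$ lowers a positive order of vanishing by one, so some $(TN\,d/dT)^j(NQ)$ is nonzero there. Therefore $m_o$ is prime to $Q$, and must divide $N$.

It follows that $d=\deg m=\deg m_o\leq2$. Lemma \ref{lemquad}, applied to $T^{2-d}m$, shows that $F(x_o,\cdot)$ is a Randers norm. This contradicts $x_o\in\mathcal V$.

\medskip
{\bf Step 2: $\mathcal V$ is empty.} By Step 1 and (\ref{roots}), $D\theta$ and $D\sigma$ vanish on $\ker\theta$ over $\mathcal V$. So $D\theta=2\ell\theta$ and $D\sigma=2\lambda\theta$ for a smooth 1-form $\ell$ and a smooth function $\lambda$ on $\mathcal V$. Now (\ref{N}) gives $P=\ell+\lambda F$, and $DP=P^2-R$ becomes
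\[ (\lambda^2+\sigma)F^2+(D\lambda+3\theta)F+D\ell-\ell^2=0. \]
By Lemma \ref{lemquad}, $\sigma=-\lambda^2$ and $D\lambda=-3\theta$ throughout $\mathcal V$. Then $2\lambda\theta=D\sigma=6\lambda\theta$, so $\lambda=0$ on $\mathcal V$. Hence $\theta=-\frac13D\lambda=0$ on $\mathcal V$, which is possible only if $\mathcal V$ is empty.
\qed

\begin{thebibliography}{99}

\bibitem{BRS} D. Bao, C. Robles and Z. Shen, {\it Zermelo navigation on Riemannian manifolds}, J. Differential Geom. {\bf 66} (2004), 377--435.

\bibitem{Be} L. Berwald, {\it \"Uber die $n$-dimensionalen Geometrien konstanter Kr\"ummung, in denen die Geraden die k\"urzesten sind}, Math. Z. {\bf 30} (1929), 449--469.

\bibitem{BHM} R. L. Bryant, L. Huang and X. Mo, {\it On Finsler surfaces of constant flag curvature with a Killing field}, arXiv:1702.06688.

\bibitem{CMS} X. Chen, X. Mo and Z. Shen, {\it On the flag curvature of Finsler metrics of scalar curvature}, J. London Math. Soc. {\bf 68} (2003), 762--780. Numbering as in arXiv:math/0303144.

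\bibitem{ChSh} X. Cheng and Z. Shen, {\it Randers metrics of scalar flag curvature}, J. Aust. Math. Soc. {\bf 87} (2009), 359--370.

\bibitem{FM} P. Foulon and V. S. Matveev, {\it Zermelo deformation of Finsler metrics by Killing vector fields}, arXiv:1710.01281.

\bibitem{GuiLi} Y. Gui and B. Li, {\it On spherically symmetric sprays}, arXiv:2604.11196.

\bibitem{Katok} A. Katok, {\it Ergodic perturbations of degenerate integrable Hamiltonian systems}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 37} (1973), 539--576.

\bibitem{LM} C. LeBrun and L. J. Mason, {\it Nonlinear gravitons, null geodesics, and holomorphic disks}, Duke Math. J. {\bf 136} (2007), 205--273.

\bibitem{Li} B. Li, {\it Finsler metrics of weakly isotropic flag curvature}, Comm. Anal. Geom.; arXiv:1503.00055. Numbering as in the final version of October 13, 2017.

\bibitem{ShenSpray} Z. Shen, {\it Differential Geometry of Spray and Finsler Spaces}, Kluwer, 2001.

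\bibitem{ShenLect} Z. Shen, {\it Lectures on Finsler Geometry}, World Scientific, 2001.

\end{thebibliography}

\end{document}
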